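\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{mainthm}[defn]{Main Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\FF}{\mathbf F}
\newcommand{\CC}{\mathscr C}

\begin{document}
\title{On the Selmer groups of non-ordinary abelian varieties over wildly ramified number fields}
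\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a number field with good, non-ordinary reduction at one prime above $p$. We show that ramification alone forces the exponential growth of Selmer groups that Kurihara and Kobayashi found in the cyclotomic tower. Over every finite Galois extension in which the $p$-power torsion of $A$ stays bounded, the $p$-Selmer rank is at least of the order of the local root discriminant. In every $p$-adic Lie tower infinitely ramified at that prime, it is at least of the order of the degree. The proof rests on a local theorem for arbitrary formal groups of finite height and arbitrary finite extensions of $p$-adic fields: the norm map is divisible by a power of the different, and the optimal exponent is a Newton slope.
\end{abstract}

\section{Introduction}

Fix a prime number $p$ and an elliptic curve $E$ over $\Q$. Write $\Q_n$ for the subfield of degree $p^n$ of the cyclotomic $\Z_p$-extension of $\Q$, and $\Sha$ for Tate--Shafarevich groups.

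If $E$ is ordinary at $p$, it often happens that the $p$-primary Selmer group of $E$ over $\Q_n$ is zero for every $n$ (see \cite{Maz72}, \cite{Gre99}). If $E$ is supersingular at $p$, the Selmer groups grow very quickly, even under the most favourable hypotheses.

\begin{thm}[Kurihara \cite{Kur02}, Theorem 0.1]\label{kurihara}
Suppose that $p$ is odd, that $E$ has good supersingular reduction at $p$, that $L(E,1)/\Omega_E$ is a $p$-adic unit, and that the Galois representation on $E[p]$ is surjective. Then $E(\Q_n)$ is finite for all $n$, and $\Sha(E/\Q_n)[p^\infty]$ has finite order $p^{e_n}$ with
\[ e_n=\frac{p^{n+1}}{p^2-1}+O(n). \]
\end{thm}

Perrin-Riou \cite{PR03}, Kobayashi \cite{Kob03} and Sprung \cite{Spr13} obtained growth formulas without the hypothesis on the $L$-value. Kobayashi's tool was the pair of plus and minus Selmer groups. These were carried over to larger base fields by Iovita and Pollack \cite{IP06}, B.D. Kim \cite{Kim13}, and Kitajima and Otsuki \cite{KO18}, and Lei and Lim \cite{LL22} derived growth formulas in the setting of \cite{KO18}. All these works take place in a $\Z_p$-tower, over a base field in which the supersingular primes are unramified before $\mu_p$ is adjoined. They do not say what happens over a general number field.

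\bigskip

The purpose of this paper is to prove that neither the tower nor the restriction on the base field is needed for the growth to occur.

Let $K$ be a number field, $A$ an abelian variety over $K$, and $v$ a prime of $K$ above $p$. Normalize the $p$-adic valuation by $\ord(p)=1$. For a finite Galois extension $F/K$, let $\delta(F)$ be the valuation of the different of $F_w/\Q_p$, where $w$ is any prime above $v$, and let $p^{\tau(F)}$ be the exponent of $A(F)[p^\infty]$.

\begin{mainthm}[Theorem \ref{main}]\label{mainintro}
Assume that
\begin{itemize}
\item[\rm(i)] $A$ has good reduction at $v$, and
\item[\rm(ii)] this reduction is not ordinary.
\end{itemize}
Let $s\in(0,1/2]$ be the smallest positive Newton slope of the reduction. There is a constant $C$, depending only on $A/K_v$, with the following property. For every finite Galois extension $F/K$ and every integer $a\geq1$, the group $\Sel(F,A[p^\infty])$ has a subgroup isomorphic to
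\[ (\Z/p^a\Z)^{\oplus N_a},\qquad N_a=\left\lfloor p^{\,\delta(F)-(a+\tau(F))/s-C}\right\rfloor . \]
If $r=\rank A(F)\leq N_a$, then $\Sha(A/F)$ has a subgroup isomorphic to $(\Z/p^a\Z)^{\oplus(N_a-r)}$.
\end{mainthm}

If $F/\Q$ is Galois, then $p^{\delta(F)}$ is the $p$-part $\mathrm{rd}_p(F)$ of the root discriminant of $F$. For elliptic curves over $\Q$ we obtain the following.

\begin{cor}\label{corintro}
Suppose that $E/\Q$ has good supersingular reduction at $p$. There is a constant $c>0$ such that
\[ \rank E(F)+\dim_{\mathbb F_p}\Sha(E/F)[p]\ \geq\ \lfloor c\cdot\mathrm{rd}_p(F)\rfloor \]
for every finite Galois extension $F/\Q$ which does not contain $\Q(E[p])$.
\end{cor}

\begin{rem}
(1) Nothing is assumed about the other primes above $p$ or about the ramification of $K/\Q$, and $p=2$ is allowed. No Selmer group is assumed to be cotorsion, and no Tate--Shafarevich group is assumed to be finite.

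(2) We have $\delta(\Q_n)=n+O(1)$. Theorem \ref{kurihara} therefore shows that the order of magnitude in Corollary \ref{corintro} is best possible. We do not claim that the dependence on $a$ in Main Theorem \ref{mainintro} is optimal.

(3) Condition (ii) cannot be dropped, because of the ordinary curves mentioned above.

(4) The theorem falls short of a growth formula. It is a lower bound, and it does not decide how the Selmer group is divided between $A(F)$ and $\Sha(A/F)$. It also leaves open the cotorsion hypothesis of \cite{KO18} and the vanishing of the signed $\mu$-invariants. For recent progress on the latter, see \cite{GZ} and \cite{HY}.
\end{rem}

In a $p$-adic Lie tower the torsion of $A$ does no harm, and the root discriminant can be replaced by the degree. The next theorem applies, for example, to the division fields $K(A[p^n])$ and to the fields $K(\mu_{p^n},\alpha^{1/p^n})$ with $\alpha\in K^\times$.

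\begin{thm}[Theorem \ref{lie}]
Assume {\rm(i)} and {\rm(ii)}. Let $\varrho:\Gal(\overline K/K)\to\GL_N(\Z_p)$ be a continuous representation under which the inertia group at $v$ has infinite image, and let $F_n$ be the field cut out by $\varrho\bmod p^n$. There is a constant $c>0$ such that, for all large $n$,
\[ \rank A(F_n)+\dim_{\mathbb F_p}\Sha(A/F_n)[p]\ \geq\ c\,[F_n:K]. \]
\end{thm}

\bigskip

Both theorems come from a bound for the image of the local norm map. We recall the closest earlier results on this map.

Lang and Tate \cite{LT58} showed that a torsor of period $m$ prime to $p$, under an abelian variety with good reduction over a $p$-adic field, is split by every extension whose ramification index is divisible by $m$. By duality, the analogous question for $p$-power period concerns norms on formal groups. Mazur \cite{Maz72} treated formal groups of multiplicative type in $\Z_p$-extensions. Hazewinkel \cite{Haz74} proved that, for a one-dimensional formal group of height $h\geq2$ over $\Z_p$, the norm subgroup from the $n$-th cyclotomic layer has index $p^{(1-1/h)n+O(1)}$. He later considered other ramified $\Z_p$-extensions \cite{Haz77}. Coates and Greenberg \cite{CG96} determined the universal norms of abelian varieties in all deeply ramified extensions, which is a statement about the limit.

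A general finite extension carries no explicit system of points such as those of \cite{Kob03} and \cite{KO18}. Moreover, our application needs a bound that is uniform in the \emph{bottom} field of the extension, and that field is itself highly ramified. We prove the following.

\begin{thm}[Theorem \ref{local} and Proposition \ref{optimal}]\label{localintro}
Let $k/\Q_p$ be finite, and let $G$ be a commutative formal group of finite height and any dimension over $\OO_k$. Let $s$ be the smallest slope of Frobenius on the Cartier module of its special fibre. There is a constant $c$ such that, for all finite extensions $k\subseteq k'\subseteq l$,
\[ N_{l/k'}\,G(\m_l)\subseteq p^a\,G(\m_{k'})\qquad\text{whenever}\qquad 0\leq a\leq s\cdot\ord(\mathfrak D_{l/k'})-c. \]
Here $\mathfrak D_{l/k'}$ is the different. If $s>0$, it cannot be replaced by a larger number.
\end{thm}

For a one-dimensional group of height $h$ we have $s=1-1/h$, which is Hazewinkel's exponent. One consequence is a wild counterpart of the theorem of Lang and Tate (Corollary \ref{torsor}). If the reduction has $p$-rank zero, then a torsor of period $p^a$ is split by every extension whose different has valuation at least $(a+c)/s$.

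The idea is to take the norm in the ring of Witt vectors. The norm of a point $\gamma(x)$ on a $p$-typical curve $\gamma$ is the sum of the points $(\FF^i\gamma)(w_i)$, where $(w_i)_i$ is the trace of the Teichm\"uller vector of $x$. For small $i$ the different makes $w_i$ small. For large $i$ the slope makes $\FF^i\gamma$ divisible. The formalism of curves is due to Cartier. Traces of the terms of the formal logarithm were estimated by Hazewinkel, and traces on Witt vectors of local rings of integers were studied by Hesselholt \cite{Hes04}. The passage from local norm indices to Selmer groups is a familiar genus-theoretic argument (compare \cite{Maz72}, \cite{Mat09}, \cite{Ces17}). We apply it over a subfield cut out by a suitable subgroup of wild inertia.

For elliptic curves over $\Q_p$ the constant can be removed altogether. This is not needed for the main theorem.

\begin{thm}[Theorem \ref{exact}]
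Let $p$ be odd and let $E/\Q_p$ have good supersingular reduction. For a finite extension $l/\Q_p$, define $t(l)$ by $\Tr_{l/\Q_p}(\m_l)=p^{t(l)}\Z_p$. Then
\[ N_{l/\Q_p}E(l)\subseteq p^{\lfloor t(l)/2\rfloor}E(\Q_p). \]
For each value of $t(l)$ there is an extension for which the exponent is exact.
\end{thm}

\bigskip

Section 2 fixes the notation and collects the standard facts that we use. Section 3 is local. In Subsection 3.1 we bound the Frobenius operator on curves, in Subsections 3.2 and 3.3 we bound norm subgroups, and in Subsection 3.4 we prove the optimality statements. Section 4 is global. Subsection 4.1 produces Selmer classes from a subfield, Subsection 4.2 proves the main theorem, and Subsection 4.3 treats $p$-adic Lie towers.

\section{Selmer groups and differents}

For an abelian variety $A$ over a number field $F$, put
\[ \Sel(F,A[p^\infty])=\Ker\Big(H^1(F,A[p^\infty])\longrightarrow\prod_w H^1(F_w,A)\Big), \]
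the product being over all places. It fits into the exact sequence
\begin{equation}\label{descent}
0\to A(F)\otimes\Q_p/\Z_p\to\Sel(F,A[p^\infty])\to\Sha(A/F)[p^\infty]\to0 .
\end{equation}
If $\Sigma$ is a set of primes above $p$, we define $\Sel^\Sigma(F,A[p^\infty])$ by omitting the conditions at $\Sigma$. Both groups are cofinitely generated over $\Z_p$. We write $A^t$ for the dual abelian variety and $X^\vee$ for the Pontryagin dual of $X$.

We use the duality theorems of Tate, Cassels and Poitou in the following form (see \cite{Mil06} Chapter I, \S3 and \S6, and \cite{Rub00} Theorem 1.7.3).

\begin{prop}\label{duality}
{\rm(1)} For a finite extension $k/\Q_p$ and an abelian variety $A/k$, we have $H^1(k,A)\cong A^t(k)^\vee$. Restriction to a finite extension $l$ is dual to the norm $N_{l/k}:A^t(l)\to A^t(k)$.

{\rm(2)} Let $S$ be the inverse limit of the $p^n$-Selmer groups of $A^t$ over $F$. There is an exact sequence
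\[ 0\to\Sel(F,A[p^\infty])\to\Sel^\Sigma(F,A[p^\infty])\to\bigoplus_{u\in\Sigma}H^1(F_u,A)[p^\infty]\to S^\vee . \]
\end{prop}

Since $A$ and $A^t$ are isogenous, $\rank_{\Z_p}S=\corank_{\Z_p}\Sel(F,A[p^\infty])$.

For a finite extension $l/\Q_p$, let $\OO_l$ be its ring of integers and $\m_l$ its maximal ideal. For an extension $l/k$ of such fields, put $\delta(l/k)=\ord(\mathfrak D_{l/k})$. This quantity is additive in towers and vanishes for unramified extensions.

\begin{lemma}\label{different}
{\rm(1)} If $l/k$ has ramification index $e$, then $\delta(l/k)<1+\ord(e)$.

{\rm(2)} We have $\Tr_{l/k}(\OO_l)\subseteq p^{\lfloor\delta(l/k)\rfloor}\OO_k$.
\end{lemma}

\begin{proof}
The different divides $e\,\m_l^{e-1}$ (\cite{Ser79} Chapter III, \S6), which gives (1). For (2), note that $p^{-\lfloor\delta(l/k)\rfloor}\OO_l\subseteq\mathfrak D_{l/k}^{-1}$.
\end{proof}

\begin{lemma}\label{groups}
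Let $\phi:(\Z/p^b\Z)^{\oplus\rho}\to X$ be a homomorphism of abelian groups.

{\rm(1)} If $p^\tau$ kills $\Ker\phi$, with $\tau\leq b$, then $X$ contains $(\Z/p^{b-\tau}\Z)^{\oplus\rho}$.

{\rm(2)} If $\Ker\phi$ is generated by $y\leq\rho$ elements, then $X$ contains $(\Z/p^b\Z)^{\oplus(\rho-y)}$.
\end{lemma}

\begin{proof}
The source has a basis $(e_i)$ such that $\Ker\phi$ is generated by elements $p^{n_i}e_i$ with $0\leq n_i\leq b$. The image is then $\bigoplus_i\Z/p^{n_i}\Z$. In case (1), every $n_i$ is at least $b-\tau$. In case (2), at most $y$ of the $n_i$ differ from $b$.
\end{proof}

\section{Curves on formal groups and norm subgroups}

In this section $k$ is a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\pi$ and residue field $\kappa$. Let $G$ be a commutative formal group law over $\OO$ of dimension $d\geq1$ and finite height. For finite extensions $k\subseteq k'\subseteq l$, the norm $N_{l/k'}:G(\m_l)\to G(\m_{k'})$ is the sum in $G$ over the $k'$-embeddings of $l$ into $\overline k$.

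\subsection{The Frobenius operator on curves}

The partial derivatives of the logarithm $\log_G$ have integral coefficients. Hence its coefficients in total degree $n$ have valuation at least $-\log n/\log p$.

\begin{lemma}\label{log}
Let $R$ be $\OO[[T]]$, or $\OO_l$ for a finite extension $l/k$. For every integer $u\geq2$, the logarithm is an isomorphism $G(p^uR)\to(p^uR)^d$. In particular $G(p^uR)=p^{u-2}G(p^2R)$.
\end{lemma}

\begin{proof}
In degree $n\geq2$, the coefficients of $p^{-u}\log_G(p^uX)$ have valuation at least $u(n-1)-\log n/\log p$. This is at least $1$ and tends to infinity. So this series is congruent to $X$ modulo $p$, and it has an inverse whose coefficients are integral and tend to $0$.
\end{proof}

We recall some Cartier theory (\cite{Haz78}, \cite{Zin84}). A \emph{curve} is an element $\gamma\in G(T\OO[[T]])$. It is \emph{$p$-typical} if $\log_G\gamma$ lies in
\[ V=\Big\{\sum_{m\geq0}b_mT^{p^m}\ \Big|\ b_m\in k^d\Big\}. \]
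Let $\CC$ be the group of $p$-typical curves. The logarithm is injective on curves, and we use it to regard $\CC$ as a subgroup of $V$. The Frobenius operator
\[ \FF\Big(\sum_mb_mT^{p^m}\Big)=p\sum_mb_{m+1}T^{p^m} \]
preserves $\CC$.

The $p$-typical curves of the special fibre of $G$ form its Cartier module $M$. This is a free $W(\kappa)$-module of finite rank with a semilinear operator $\FF$, and reduction modulo $\pi$ is an $\FF$-equivariant map $\CC\to M$.

Cartier's projector onto the $p$-typical curves commutes with reduction and preserves the coefficient of $T$. It follows that $\CC\to M$ is surjective. It also follows that there are $\gamma_1,\dots,\gamma_d\in\CC$ whose linear coefficients form the standard basis of $\OO^d$. The map $(x_j)\mapsto\sum_j\gamma_j(x_j)$ is then an invertible change of coordinates, so that
\begin{equation}\label{coordinates}
G(\m_l)=\{\gamma_1(x_1)+\dots+\gamma_d(x_d)\mid x_1,\dots,x_d\in\m_l\}.
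\end{equation}

\begin{defn}
We denote by $s=s(G)\in[0,1]$ the smallest slope of $\FF$ on $M\otimes\Q$.
\end{defn}

Thus $s>0$ exactly when $G$ has no multiplicative part. The next proposition shows that this slope, although it is defined in characteristic $p$, also controls the curves over $\OO$.

\begin{prop}\label{frobenius}
There is an integer $c_1\geq0$ such that $\FF^i\CC\subseteq p^{\lfloor si\rfloor-c_1}\CC$ in $V$ for all $i\geq0$.
\end{prop}

\begin{proof}
Let $B\subset V$ be the group of series with all $b_m\in\OO^d$, and let $J=\Ker(\CC\to M)$. There is an integer $c_0\geq0$ such that
\begin{equation}\label{JB}
p^2B\subseteq J\subseteq p^{-c_0}B .
\end{equation}
The first inclusion follows from Lemma \ref{log}. For the second, a curve in $J$ has coefficients in $\pi\OO$, so the coefficients of its logarithm have valuation at least $\min_n(n\ord(\pi)-\log n/\log p)$.

Write $s=a/b$ with integers $0\leq a\leq b$, and put $\Phi=p^{-a}\FF^b$. All slopes of $\Phi$ on $M\otimes\Q$ are nonnegative. By the Dieudonn\'e--Manin classification there is an integer $c_2\geq0$ with $\Phi^nM\subseteq p^{-c_2}M$ for all $n\geq0$. The module $M_1=p^{c_2}\sum_{n\geq0}\Phi^nM$ satisfies
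\[ p^{c_2}M\subseteq M_1\subseteq M,\qquad \FF^bM_1\subseteq p^aM_1 . \]
Let $\CC_1\subseteq\CC$ be its inverse image. Since $\CC_1\to M_1$ is onto, we have $\FF^b\CC_1\subseteq p^a\CC_1+J$, and therefore
\[ \Phi\CC_1\subseteq\CC_1+p^{-a-c_0}B . \]
We also have $\Phi B\subseteq p^{b-a}B\subseteq B$. Hence $\CC_2=\CC_1+p^{-a-c_0}B$ is stable under $\Phi$. By (\ref{JB}),
\[ p^{c_2}\CC\subseteq\CC_2\subseteq p^{-a-c_0-2}\CC . \]
So $\Phi^n\CC\subseteq p^{-c_3}\CC$ for all $n$, where $c_3=a+c_0+c_2+2$. Taking $n=\lfloor i/b\rfloor$, we find $\FF^i\CC\subseteq\FF^{nb}\CC\subseteq p^{na-c_3}\CC$. Since $na\geq si-a$, we may take $c_1=c_3+a$.
\end{proof}

\subsection{Norm subgroups of formal groups}

Let $k\subseteq k'\subseteq l$ be finite extensions and let $x\in\m_l$. Define $w_0,w_1,\ldots\in k'$ by
\begin{equation}\label{ghost}
\Tr_{l/k'}(x^{p^m})=\sum_{i=0}^mp^iw_i^{p^{m-i}}\qquad(m\geq0).
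\end{equation}

\begin{lemma}\label{witt}
We have $\ord(w_i)\geq p^i\ord(x)$. For every $\gamma\in\CC$,
\[ N_{l/k'}\,\gamma(x)=\sum_{i\geq0}(\FF^i\gamma)(w_i), \]
where the sum converges in $G(\m_{k'})$.
\end{lemma}

\begin{proof}
Let $n=[l:k']$. Let $(S_0,S_1,\dots)$ be the sum of the Teichm\"uller vectors $[X_1],\dots,[X_n]$ in the ring of $p$-typical Witt vectors of $\Z[X_1,\dots,X_n]$. Each $S_i$ is homogeneous of degree $p^i$, and
\[ \sum_jX_j^{p^m}=\sum_{i\leq m}p^iS_i^{p^{m-i}}. \]
So $w_i$ is the value of $S_i$ at the $n$ conjugates of $x$. This gives the inequality.

Write $\log_G\gamma=\sum_mb_mT^{p^m}$. Then
\[ \sum_j\log_G\gamma(X_j)=\sum_{i\geq0}p^i\sum_{m\geq i}b_mS_i^{p^{m-i}}=\sum_{i\geq0}\log_G(\FF^i\gamma)(S_i). \]
The logarithm is injective on power series without constant term. Hence
\[ \sum_j\gamma(X_j)=\sum_i(\FF^i\gamma)(S_i), \]
where the sums are taken in $G$. This is an identity of power series with coefficients in $\OO$, so we may substitute the conjugates of $x$.
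\end{proof}

\begin{lemma}\label{small}
Put $t=\lfloor\delta(l/k')\rfloor$. Then $\ord(w_i)\geq t-i$ for all $i\geq0$.
\end{lemma}

\begin{proof}
We use induction. Suppose the claim is known for $i<m$. The left side of (\ref{ghost}) has valuation at least $t$ by Lemma \ref{different} (2). Since the $w_i$ are integral, each term with $i<m$ on the right has valuation at least $i+\ord(w_i)\geq t$. Hence $\ord(p^mw_m)\geq t$.
\end{proof}

\begin{thm}\label{local}
Put $c=c_1+4$. For all finite extensions $k\subseteq k'\subseteq l$ and all integers $a$ with $0\leq a\leq s\,\delta(l/k')-c$, we have
\[ N_{l/k'}\,G(\m_l)\subseteq p^aG(\m_{k'}). \]
\end{thm}

\begin{proof}
The subgroup $p^aG(\m_{k'})$ is compact, hence closed. By (\ref{coordinates}) and Lemma \ref{witt}, it suffices to show that it contains each term $(\FF^i\gamma)(w_i)$. Let $t=\lfloor\delta(l/k')\rfloor$, and put
\[ \alpha_i=\max(0,\lfloor si\rfloor-c_1),\qquad\beta_i=\max(0,t-i-2). \]
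By Proposition \ref{frobenius}, $\FF^i\gamma=p^{\alpha_i}\gamma'$ for some $\gamma'\in\CC$. By Lemma \ref{small}, the coordinates of $\gamma'(w_i)$ have valuation at least $t-i$. So $\gamma'(w_i)\in p^{\beta_i}G(\m_{k'})$ by Lemma \ref{log}, and
\[ (\FF^i\gamma)(w_i)\in p^{\alpha_i+\beta_i}G(\m_{k'}). \]
Since $0\leq s\leq1$, we have
\[ \alpha_i+\beta_i\geq si+\max(0,t-i)-c_1-3\geq st-c_1-3\geq s\,\delta(l/k')-c\geq a. \qedhere \]
\end{proof}

\subsection{Norm subgroups of abelian varieties}

Let $A$ be an abelian variety of dimension $g$ over $k$ with good reduction of $p$-rank $f<g$. Let $s$ be the smallest positive Newton slope of the reduction.

Dualizing the connected--\'etale sequence of the Cartier dual of $\widehat A[p^\infty]$, and using Tate's equivalence \cite{Tat67} between connected $p$-divisible groups and formal groups of finite height, we obtain a sequence of formal groups over $\OO$
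\[ 0\to T_A\to\widehat A\to G\to0 . \]
Here $T_A$ is of multiplicative type and has dimension $f$, and $G$ has dimension $g-f$. The slopes of $G$ are the slopes of $A$ other than $0$ and $1$. They are symmetric under $\lambda\mapsto1-\lambda$, so $s(G)=s$. Counting dimensions shows that $\widehat A\to G$ is surjective on the tangent spaces of the special fibres. By the formal implicit function theorem, the sequence
\begin{equation}\label{points}
0\to T_A(\m_l)\to\widehat A(\m_l)\to G(\m_l)\to0
\end{equation}
is exact for every finite extension $l/k$.

\begin{prop}\label{abelian}
Let $c$ be the constant of Theorem \ref{local} for $G$. For all finite extensions $k\subseteq k'\subseteq l$ and all integers $a$ with $0\leq a\leq s\,\delta(l/k')-c$, we have
\[ N_{l/k'}A(l)\subseteq p^aA(k')+T_A(\m_{k'}). \]
\end{prop}

\begin{proof}
Let $l_0$ be the maximal unramified extension of $k'$ in $l$. Then $\delta(l/l_0)=\delta(l/k')$, and $N_{l_0/k'}$ maps $p^aA(l_0)+T_A(\m_{l_0})$ into $p^aA(k')+T_A(\m_{k'})$. So we may assume that $l/k'$ is totally ramified, of degree $e$ say.

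The two residue fields now agree, so every point of $A(l)$ is a sum $P_0+P_1$ with $P_0\in A(k')$ and $P_1\in\widehat A(\m_l)$. We have $N_{l/k'}P_0=eP_0$, and $\ord(e)>\delta(l/k')-1\geq a$ by Lemma \ref{different} (1). By Theorem \ref{local}, the image of $N_{l/k'}P_1$ in $G(\m_{k'})$ is divisible by $p^a$. The claim follows from (\ref{points}).
\end{proof}

The dual $A^t$ has the same $p$-rank and the same slopes as $A$. Applying Proposition \ref{abelian} to $A^t$ and using Proposition \ref{duality} (1), we get the following.

\begin{cor}\label{torsor}
Suppose that $f=0$. There is a constant $c$ such that, for every finite extension $k'/k$, every element of $H^1(k',A)[p^a]$ is split by every finite extension $l/k'$ with $\delta(l/k')\geq(a+c)/s$.
\end{cor}

\subsection{More on the exponents}

The main theorem does not depend on this subsection. We first show that the slope in Theorem \ref{local} is the right one.

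\begin{prop}\label{optimal}
Let $G$ be as in Subsection 3.1, with $s>0$. Put $l_n=k(\pi^{1/p^n})$, and let $u_n$ be the largest integer such that $N_{l_n/k}G(\m_{l_n})\subseteq p^{u_n}G(\m_k)$. Then
\[ \delta(l_n/k)=n+O(1),\qquad u_n=sn+O(1). \]
\end{prop}

\begin{proof}
Let $\varpi=\pi^{1/p^n}$. The different is generated by $p^n\varpi^{p^n-1}$. This proves the first formula, and Theorem \ref{local} gives $u_n\geq sn-O(1)$. Also $u_n\leq n$, because the norm subgroup contains $p^nG(\m_k)$.

Suppose that $u_n-sn\to\infty$ along a sequence of integers $n$. We have $\FF^nM\not\subseteq p^{\lfloor sn\rfloor+1}M$, since otherwise every slope would exceed $s$. By Proposition \ref{frobenius}, for large $n$ we can therefore choose $\eta_n,\eta'_n\in\CC$ such that
\[ \FF^n\eta_n=p^{\lfloor sn\rfloor-c_1}\eta'_n \]
and the reduction of $\eta'_n$ is not in $p^{c_1+1}M$.

The groups $\CC$ and $M$ are compact for coefficientwise convergence. The subgroup $p^{c_1+1}M$ is closed of finite index, hence open. So a subsequence of $(\eta'_n)$ converges to a nonzero curve $\eta'$.

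Let $j\geq1$ be prime to $p$. The conjugates of $\varpi^j$ are the $\zeta\varpi^j$ with $\zeta\in\mu_{p^n}$, so
\[ \log_GN_{l_n/k}\,\eta_n(\varpi^j)=\log_G(\FF^n\eta_n)(\pi^j). \]
It follows that $\log_G\eta'_n(\pi^j)\in p^{u_n-\lfloor sn\rfloor+c_1}\log_GG(\m_k)$. In the limit, $\log_G\eta'(\pi^j)=0$. Thus the nonzero convergent series $\log_G\eta'$ has zeros accumulating at $0$, a contradiction.
\end{proof}

\begin{thm}\label{exact}
Let $p$ be odd and let $E/\Q_p$ have good supersingular reduction. For every finite extension $l/\Q_p$,
\[ N_{l/\Q_p}E(l)\subseteq p^{\lfloor t(l)/2\rfloor}E(\Q_p),\qquad\text{where }\Tr_{l/\Q_p}(\m_l)=p^{t(l)}\Z_p . \]
For $l=\Q_p(p^{1/p^n})$ we have $t(l)=n+1$, and the exponent cannot be increased.
\end{thm}

\begin{proof}
The reduction of $E$ has no point of order $p$, so it is enough to treat $\widehat E$. Let $a_p\in p\Z$ be the trace of Frobenius. By Honda's theory \cite{Hon70}, $\widehat E$ has a coordinate in which its logarithm is
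\[ \ell(X)=\sum_{m\geq0}b_mX^{p^m},\qquad b_{-1}=0,\quad b_0=1,\quad pb_m=a_pb_{m-1}-b_{m-2}\ \ (m\geq1). \]
By induction $\ord(b_m)\geq-\lfloor m/2\rfloor$, with equality for even $m$. The series $\ell$ identifies $\widehat E(p\Z_p)$ with $p\Z_p$.

Let $t=t(l)$ and $x\in\m_l$. The $w_i$ in (\ref{ghost}) now lie in $p\Z_p$, and $i+p^{m-i}\geq m+1$. So $\Tr(x^{p^m})$ has valuation at least $\max(t,m+1)$. Hence
\[ \ord\Tr\ell(x)\geq\min_{m\geq0}\big(\max(t,m+1)-\lfloor m/2\rfloor\big)=\lfloor t/2\rfloor+1, \]
which proves the inclusion.

Now let $l=\Q_p(\varpi)$ with $\varpi^{p^n}=p$. The elements $\varpi,\dots,\varpi^{p^n}$ span $\m_l$, and only the last has nonzero trace. So $t(l)=n+1$. If $n$ is even, then
\[ \Tr\ell(\varpi)=p^n\sum_{j\geq0}b_{n+j}\,p^{p^j} \]
has the valuation of its term $j=0$, namely $n/2+1$. If $n$ is odd, the even case shows that $\Tr\ell(\varpi^p)$ has valuation $(n-1)/2+2$. In both cases the valuation is $\lfloor(n+1)/2\rfloor+1$.
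\end{proof}

\section{Large subgroups of Selmer groups}

Let $A/K$, $v$ and $s$ be as in Main Theorem \ref{mainintro}. Let $g=\dim A$, and let $f<g$ be the $p$-rank of the reduction at $v$. Write $T$ for the multiplicative part of the formal group of $A^t$ over $K_v$, and $c$ for the constant of Proposition \ref{abelian} for $A^t/K_v$.

\subsection{Selmer classes coming from a subfield}

\begin{prop}\label{global}
Let $K\subseteq F'\subseteq F$ be finite extensions, $\Sigma$ a set of primes of $F'$ above $v$, and $b\geq1$ an integer. Suppose that
\begin{equation}\label{hyp}
N_{F_w/F'_u}A^t(F_w)\subseteq p^bA^t(F'_u)+T(\m_{F'_u})
\end{equation}
for all $u\in\Sigma$ and all primes $w\mid u$ of $F$. Put
\[ \rho=(g-f)\sum_{u\in\Sigma}[F'_u:\Q_p]. \]
Then $H^1(F',A[p^\infty])$ has a subgroup $Z\cong(\Z/p^b\Z)^{\oplus\rho}$ whose restriction to $F$ lies in $\Sel(F,A[p^\infty])$.
\end{prop}

By Proposition \ref{abelian}, condition (\ref{hyp}) holds whenever $b\leq s\,\delta(F_w/F'_u)-c$.

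\begin{proof}
For $u\in\Sigma$, let $Q_u$ be the largest torsion-free quotient of $A^t(F'_u)/T(\m_{F'_u})$. It is a free $\Z_p$-module of rank $(g-f)[F'_u:\Q_p]$. By Proposition \ref{duality} (1), its dual $D_u=Q_u^\vee$ is a subgroup of $H^1(F'_u,A)[p^\infty]$. An element of $D_u[p^b]$ annihilates the right side of (\ref{hyp}). It therefore restricts to zero in $H^1(F_w,A)$ for every $w\mid u$.

Let $Y\subseteq\Sel^\Sigma(F',A[p^\infty])$ be the inverse image of $\bigoplus_uD_u$. Proposition \ref{duality} (2) gives an exact sequence
\[ 0\to\Sel(F',A[p^\infty])\to Y\to\bigoplus_{u\in\Sigma}D_u\to S^\vee . \]
The two outer groups have the same corank, so $\corank Y\geq\rho$. Hence $Y$ contains a copy of $(\Q_p/\Z_p)^{\oplus\rho}$. Let $Z$ be the $p^b$-torsion of this copy.

A class in $Z$ satisfies the local conditions outside $\Sigma$, and its image at $u\in\Sigma$ lies in $D_u[p^b]$. So its restriction to $F$ satisfies all the local conditions.
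\end{proof}

\begin{lemma}\label{kernel}
Let $\widetilde F/F'$ be a finite Galois extension containing $F$, with group $H$. The kernel of $H^1(F',A[p^\infty])\to H^1(F,A[p^\infty])$ is killed by the exponent of $A(\widetilde F)[p^\infty]$. If $H$ is generated by $h$ elements, then every subgroup of this kernel is generated by at most $2gh$ elements.
\end{lemma}

\begin{proof}
By inflation and restriction, the kernel lies in $H^1(H,A(\widetilde F)[p^\infty])$. A cocycle is determined by its values on generators, so this group is a subquotient of $A(\widetilde F)[p^\infty]^{\oplus h}$.
\end{proof}

Taking $F'=K$ already gives a result for extensions that need not be Galois.

\begin{cor}\label{nongalois}
Let $F/K$ be any finite extension, with Galois closure $\widetilde F$.

{\rm(1)} If $1\leq a\leq s\min_{w\mid v}\delta(F_w/K_v)-c-\tau(\widetilde F)$, then $\Sel(F,A[p^\infty])$ contains $(\Z/p^a\Z)^{\oplus(g-f)[K_v:\Q_p]}$.

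{\rm(2)} Suppose that $K=\Q$, that $p$ is odd, and that $A=E$ is an elliptic curve with $E(\widetilde F)[p]=0$. Put $t=\min_{w\mid p}t(F_w)$. Then $\Sel(F,E[p^\infty])$ has an element of order $p^{\lfloor t/2\rfloor}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{global} with $F'=K$ and $\Sigma=\{v\}$, followed by Lemma \ref{kernel} and Lemma \ref{groups} (1). For (1), take $b=a+\tau(\widetilde F)$. For (2), we may assume $t\geq2$ and take $b=\lfloor t/2\rfloor$; then (\ref{hyp}) is Theorem \ref{exact}.
\end{proof}

\subsection{Galois extensions}

A Galois extension has many subfields. We choose one which is as ramified as possible at a single prime, subject to leaving enough ramification above it for Proposition \ref{global}. It is essential here that $c$ does not depend on $F'$.

\begin{thm}\label{main}
Put $C=c/s+\delta(K_v/\Q_p)+3$. Let $F/K$ be a finite Galois extension, let $a\geq1$, and put
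\[ N_a=\left\lfloor p^{\,\delta(F)-(a+\tau(F))/s-C}\right\rfloor . \]
Then $\Sel(F,A[p^\infty])$ contains $(\Z/p^a\Z)^{\oplus N_a}$. If $r=\rank A(F)\leq N_a$, then $\Sha(A/F)$ contains $(\Z/p^a\Z)^{\oplus(N_a-r)}$.
\end{thm}

\begin{proof}
Put $\delta=\delta(F)$, $b=a+\tau(F)$ and $\theta=(b+c)/s$. We may assume that $N_a\geq1$, that is,
\[ \delta\geq\theta+\delta(K_v/\Q_p)+3 . \]
Fix a prime $w\mid v$ of $F$, and let $P\subseteq\Gal(F/K)$ be its wild inertia group. Since $P$ is a $p$-group, there is a chain of subgroups
\[ 1=H_0\subset H_1\subset\dots\subset H_m=P \]
in which each has index $p$ in the next. Put $\delta_j=\delta(F_w/F_w^{H_j})$.

By Lemma \ref{different} (1), we have $0\leq\delta_j-\delta_{j-1}<2$. The extension $F_w^P/K_v$ is tame, so the same lemma gives $\delta(F_w^P/K_v)<1$. Hence
\[ \delta_0=0<\theta<\delta-\delta(K_v/\Q_p)-1<\delta_m , \]
and there is an index $j$ with
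\[ \theta\leq\delta_j<\theta+2 . \]

Let $F'=F^{H_j}$, and let $u$ be the prime of $F'$ below $w$. Since $H_j$ fixes $w$, this is the only prime of $F$ above $u$, and $F'_u=F_w^{H_j}$. We have $s\,\delta(F_w/F'_u)-c\geq b$, so (\ref{hyp}) holds for $\Sigma=\{u\}$.

On the other hand, $\delta(F'_u/\Q_p)=\delta-\delta_j>\delta-\theta-2$. Using Lemma \ref{different} (1) once more, we obtain
\[ [F'_u:\Q_p]>p^{\,\delta(F'_u/\Q_p)-1}>p^{\,\delta-\theta-3}\geq N_a . \]
Proposition \ref{global} now gives a homomorphism
\[ (\Z/p^b\Z)^{\oplus N_a}\longrightarrow\Sel(F,A[p^\infty]). \]
Its kernel is killed by $p^{\tau(F)}$, by Lemma \ref{kernel} with $\widetilde F=F$. Lemma \ref{groups} (1) yields the first assertion.

By (\ref{descent}), the kernel of $\Sel(F,A[p^\infty])\to\Sha(A/F)$ is $(\Q_p/\Z_p)^{\oplus r}$, whose finite subgroups are generated by at most $r$ elements. The second assertion follows from Lemma \ref{groups} (2).
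\end{proof}

\begin{proof}[Proof of Corollary \ref{corintro}]
Since $E$ is supersingular at $p$, the Galois module $E[p]$ is irreducible. Its submodule $E(F)[p]$ is proper by hypothesis, so $\tau(F)=0$. Apply Theorem \ref{main} with $a=1$ and $s=1/2$.
\end{proof}

\subsection{$p$-adic Lie towers}

Let $\varrho:\Gal(\overline K/K)\to\GL_N(\Z_p)$ be continuous, and let $F_n$ be the field cut out by $\varrho\bmod p^n$. Let $I$ be the image of an inertia group at $v$, and assume that $I$ is infinite.

Let $I^u$ be the ramification filtration of $I$ in the upper numbering, $I_n$ the subgroup of elements congruent to $1$ modulo $p^n$, and $e$ the ramification index of $K_v/\Q_p$. Sen's theorem \cite{Sen72} states that there is a constant $c'$ such that
\[ I^{ne+c'}\subseteq I_n\subseteq I^{ne-c'}\qquad\text{for all large }n. \]
We need the following well-known consequence.

\begin{lemma}\label{sen}
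We have $\delta(F_n)=n+O(1)$.
\end{lemma}

\begin{proof}
In the upper numbering, the formula for the different (\cite{Ser79} Chapter IV) reads
\[ e\,\delta(F_{n,w}/K_v)=\int_{-1}^\infty\Big(1-\frac1{[I^uI_n:I_n]}\Big)\,du . \]
The integrand vanishes for $u\geq ne+c'$. For large $m\leq n$ and $u\leq me-c'$, the index is at least $[I_m:I_n]$.

Since $I$ is infinite, it contains an element of $I_j\setminus I_{j+1}$ for some $j\geq2$. The $p^i$-th power of this element lies in $I_{j+i}\setminus I_{j+i+1}$. So $[I_m:I_n]\geq p^{n-m}$ for $j\leq m\leq n$, and the integral is $ne+O(1)$.
\end{proof}

\begin{thm}\label{lie}
There is an integer $C'$ such that, for all $n\geq m\geq0$, the group $\Sel(F_n,A[p^\infty])$ contains $(\Z/p^b\Z)^{\oplus\rho}$, where
\[ b=\lfloor s(n-m)\rfloor-C',\qquad\rho=(g-f)[K_v:\Q_p][F_m:K]-C', \]
provided that $b$ and $\rho$ are positive. In particular, there is a constant $c''>0$ such that, for all large $n$,
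\[ \rank A(F_n)+\dim_{\mathbb F_p}\Sha(A/F_n)[p]\geq c''[F_n:K]. \]
\end{thm}

\begin{proof}
Take $F'=F_m$ and $F=F_n$, and let $\Sigma$ consist of all primes of $F_m$ above $v$. Then
\[ \sum_{u\in\Sigma}[F_{m,u}:\Q_p]=[K_v:\Q_p][F_m:K]. \]
By Lemma \ref{sen}, $\delta(F_{n,w}/F_{m,u})=n-m+O(1)$ for all $w\mid u\mid v$. So (\ref{hyp}) holds if $C'$ is large enough.

The closed subgroups of $\GL_N(\Z_p)$ are topologically generated by a bounded number of elements \cite{DDMS}. The groups $\Gal(F_n/F_m)$ therefore have a bounded number of generators. By Lemma \ref{kernel}, so do the subgroups of the kernel of restriction from $F_m$ to $F_n$. Proposition \ref{global} and Lemma \ref{groups} (2) give the first assertion.

Fix $j$ with $\lfloor sj\rfloor>C'$, and take $m=n-j\geq1$. Then $[F_m:K]\geq p^{-N^2j}[F_n:K]$, and this degree tends to infinity with $n$. The second assertion follows from (\ref{descent}).
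\end{proof}

\end{document}
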